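\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Exponential convergence for wealth distribution]{AN ELEMENTARY PROOF OF EXPONENTIAL CONVERGENCE FOR NON-MAXWELLIAN FOKKER--PLANCK EQUATIONS OF WEALTH DISTRIBUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Furioli, Pulvirenti, Terraneo and Toscani proved that the solutions of their non-Maxwellian Fokker--Planck model of wealth distribution approach an inverse Gamma density exponentially fast in relative entropy. We prove this theorem, with the same explicit rate, by one-variable calculus. The underlying logarithmic Sobolev inequality with weight is obtained from a monotone rearrangement, a Taylor estimate and one integration by parts, with no appeal to the Bakry--\'Emery criterion or to any other functional inequality. The decay of entropy holds for every initial density of finite relative entropy.
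\end{abstract}

\maketitle

\section{Introduction}

Kinetic theory offers a simple explanation of the Pareto tails observed in the distribution of wealth. When many agents perform small and risky trades, the density of wealth obeys a Fokker--Planck equation whose equilibrium has a polynomial tail \cite{BM,CPT}. In Ref.~\cite{FPTT}, Furioli, Pulvirenti, Terraneo and Toscani let the frequency of the trades depend on the wealth of the traders. After a scaling of time, their equation for the density $f(t,w)$ of agents with wealth $w\in\R_+=(0,+\infty)$ is
\begin{equation}\label{FP}
\frac{\partial f}{\partial t}=\frac{\partial^2}{\partial w^2}\left(w^{2+\delta}f\right)+\mu\,\frac{\partial}{\partial w}\left(w^\delta(w-m)f\right),
\end{equation}
where $\mu,m>0$ and $0<\delta\le1$. Its equilibrium is the inverse Gamma density
\begin{equation}\label{equi}
f_\infty(w)=\frac{b^a}{\Gamma(a)}\,\frac{e^{-b/w}}{w^{1+a}},\qquad a=1+\delta+\mu,\quad b=\mu m .
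\end{equation}

The main theorem of Ref.~\cite{FPTT} states that, for a class of regular initial data, the entropy of the solution relative to $f_\infty$ decays at least like $e^{-2\rho t}$, where
\begin{equation}\label{rho}
\rho=\rho(\delta)=\frac12\left(\frac{(2-\delta)\,\mu m}{\delta}\right)^{\delta}\left(\frac{\delta\,(1+\mu+\delta/2)}{1-\delta}\right)^{1-\delta}.
\end{equation}
For $\delta=1$ the last factor is to be read as $1$, so that $\rho(1)=\mu m/2$.

The proof given there passes to a second Fokker--Planck equation, with constant diffusion, by a change of variable due to Feller \cite{Fel}. It then checks that the new potential is uniformly convex, applies the theorem of Bakry and \'Emery \cite{BE}, and transforms the resulting logarithmic Sobolev inequality back to the wealth variable. The main difficulty is thus entrusted to the Bakry--\'Emery theorem, together with an approximation argument, indicated by a reference, which deals with the singularities of the potential. The same reduction to constant diffusion was later used for generalized Gamma densities \cite{Tos} and for other densities with heavy tails \cite{FPTT2}.

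In this note we give a direct and complete proof. We compare a density with $f_\infty$ by matching their distribution functions on a compact interval. This yields a pointwise bound on the logarithm of their quotient, and the integral of that bound is the logarithmic Sobolev inequality. There is no auxiliary evolution equation and no second derivative of the entropy, and the boundary terms in the inequality are exactly zero.

The idea of using a monotone map in this way is not new. Talagrand \cite{Tal} combined it with the bound $\log x\le x-1$ to prove his transport inequality. Following the work of Otto and Villani \cite{OV}, Cordero-Erausquin \cite{CE} derived logarithmic Sobolev inequalities for uniformly convex potentials from the Brenier map, and his argument is the closest to ours (see also Ref.~\cite{BK}). What we add is a weighted form of the computation, explicit for the density \eqref{equi}, in which the constant \eqref{rho} comes from one use of the inequality of arithmetic and geometric means. No result of transport theory is needed.

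The paper is organized as follows. Section \ref{exist} specifies the class of solutions. Section \ref{sobolev} contains the logarithmic Sobolev inequality (Theorem \ref{LS}), and Section \ref{decay} the main theorem (Theorem \ref{main}). In Section \ref{general} we extend the decay of entropy to all data of finite relative entropy (Theorem \ref{L1}). Theorems of Ref.~\cite{FPTT} are numbered as in its preprint version.

\section{Large-time behavior of the Fokker--Planck equation}

Throughout, we write $F=f/f_\infty$, and a prime on a function of $w$ denotes its derivative in $w$. The relative entropy and the weighted Fisher information of a probability density $f$ on $\R_+$ are
\[
H(f|f_\infty)=\int_{\R_+}f\log F\,dw,\qquad
I_\delta(f|f_\infty)=\int_{\{F>0\}}w^{2+\delta}\,\frac{(F')^2}{F}\,f_\infty\,dw .
\]
As usual, $I_\delta=+\infty$ unless $F$ is locally absolutely continuous. Since $f$ and $f_\infty$ have the same mass, we also have
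\begin{equation}\label{Phi}
H(f|f_\infty)=\int_{\R_+}\Phi(F)\,f_\infty\,dw,\qquad \Phi(r)=r\log r-r+1\ge0 .
\end{equation}

\subsection{The class of solutions}\label{exist}

By \eqref{equi}, $(w^{2+\delta}f_\infty)'=-\mu w^\delta(w-m)f_\infty$. Hence equation \eqref{FP} can be written as
\begin{equation}\label{flux}
\frac{\partial f}{\partial t}=J',\qquad J=(w^{2+\delta}f)'+\mu w^\delta(w-m)f=w^{2+\delta}f_\infty F' .
\end{equation}
We call \emph{no--flux solution} a family of probability densities
\[
f\in C\big([0,+\infty),L^1(\R_+)\big)\cap C^1\big((0,+\infty),L^1(\R_+)\big)
\]
such that, for every $t>0$, the function $f(t)$ is of class $C^2$ on $\R_+$, equation \eqref{flux} holds, and $J(t,w)\to0$ as $w\to0$ and as $w\to+\infty$.

The main theorem of Ref.~\cite{FPTT} deals with initial densities in the class $\Sigma$ of $C^2$ functions for which, at both ends of $\R_+$, the quotient $F$ has a finite limit and the flux $J$ tends to zero. The corresponding solutions, supplied by Feller's theory, lie in $C([0,+\infty),\Sigma)\cap C^1([0,+\infty),L^1(\R_+))$. They are therefore no--flux solutions. Their initial entropy is finite, because $F$ is bounded for a density in $\Sigma$.

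\subsection{Logarithmic Sobolev inequality with weight}\label{sobolev}

We begin with the inequality stated as Theorem 2 in Ref.~\cite{FPTT}.

\begin{thm}\label{LS}
Let $0<\delta\le1$, and let $\rho$ be given by \eqref{rho}. Every probability density $f$ on $\R_+$ satisfies
\begin{equation}\label{LSI}
H(f|f_\infty)\le\frac1{2\rho}\,I_\delta(f|f_\infty).
\end{equation}
\end{thm}

\begin{proof}
Set $\nu=2/\delta$ and, for $w,s>0$,
\[
\psi_w(s)=\frac bw\,(s^\nu-1)-(\nu a-1)\log s .
\]
We apply the inequality of means, in the form $A+B\ge(A/\delta)^\delta(B/(1-\delta))^{1-\delta}$, to the second derivative of $\psi_w$. The powers of $s$ cancel, since $\delta(\nu-2)=2(1-\delta)$, and we get
\[
\frac{d^2\psi_w}{ds^2}=\frac{\nu^2}{2}\left[(2-\delta)\,\frac bw\,s^{\nu-2}+\delta\Big(a-\frac\delta2\Big)s^{-2}\right]\ge\frac{\nu^2\rho}{w^\delta}.
\]
Taylor's formula at $s=1$ then gives
\begin{equation}\label{taylor}
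\psi_w(s)\ge s-1+\Big(\frac bw-a\Big)K+\frac{\rho K^2}{2w^\delta},\qquad K=\nu(s-1).
\end{equation}

We may assume that $F$ is locally absolutely continuous. Fix a compact interval $[\alpha,\beta]\subset\R_+$, and suppose for the moment that $F>0$ on it. Define a constant $c$ and a map $T:[\alpha,\beta]\to[\alpha,\beta]$ by
\[
c=\frac{\int_\alpha^\beta f\,dv}{\int_\alpha^\beta f_\infty\,dv},\qquad
\int_\alpha^wf\,dv=c\int_\alpha^{T(w)}f_\infty\,dv .
\]
Then $T$ is of class $C^1$, it fixes $\alpha$ and $\beta$, and $f=c\,f_\infty(T)\,T'$. Write $T=w\,s^{-\nu}$ with $s=s(w)>0$. The function $K=\nu(s-1)$ vanishes at $\alpha$ and $\beta$, and
\[
T'=s^{-\nu-1}(s-wK'),\qquad \frac{f_\infty(T)}{f_\infty(w)}=s^{\nu(1+a)}\exp\Big\{-\frac bw\,(s^\nu-1)\Big\}.
\]
The product of these two positive quantities is $F/c$. Hence $\log x\le x-1$ and \eqref{taylor} imply
\begin{equation}\label{point}
\log\frac Fc=\log(s-wK')-\psi_w(s)\le-wK'-\Big(\frac bw-a\Big)K-\frac{\rho K^2}{2w^\delta}.
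\end{equation}
Since $(wf_\infty)'=(b/w-a)f_\infty$, the first two terms on the right, multiplied by $f$, add up to $-F\,(wKf_\infty)'$. We integrate by parts, and then maximize the integrand with respect to $K$:
\begin{equation}\label{local}
\int_\alpha^\beta f\log\frac Fc\,dw\le\int_\alpha^\beta\left(wKF'-\frac{\rho K^2F}{2w^\delta}\right)f_\infty\,dw\le\frac1{2\rho}\int_\alpha^\beta w^{2+\delta}\,\frac{(F')^2}{F}\,f_\infty\,dw .
\end{equation}

The total mass of $f$ played no role in \eqref{local}. If $F$ has zeros, we apply \eqref{local} to $F+\e$ and let $\e\to0$, recalling that $F'=0$ almost everywhere on $\{F=0\}$. In all cases,
\[
\int_\alpha^\beta f\log F\,dw-\log c\int_\alpha^\beta f\,dw\le\frac1{2\rho}\,I_\delta(f|f_\infty)
\]
as soon as $c>0$. Finally, let $\alpha\to0$ and $\beta\to+\infty$. Then $c\to1$, and the first integral tends to $H(f|f_\infty)$ because $f\log F\ge-f_\infty/e$.
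\end{proof}

\begin{rem}
The function $s$ equals $y(T)/y(w)$, where $y(w)=(2/\delta)w^{-\delta/2}$ is Feller's variable. Thus \eqref{point} is the above-tangent inequality of Refs.~\cite{CE,BK} for that variable, expressed in terms of wealth. This explains why it leads to the same constant as the convexity bound of Ref.~\cite{FPTT}.
\end{rem}

\begin{rem}
For $\delta=1$ the constant in \eqref{LSI} is optimal. Indeed, if $F=\tau^ae^{(1-\tau)b/w}$ with $0<\tau<1$, then
\[
H(f|f_\infty)=a\log\tau+a\,\frac{1-\tau}\tau,\qquad I_1(f|f_\infty)=ab\,\frac{(1-\tau)^2}\tau ,
\]
and $I_1/H\to b=2\rho(1)$ as $\tau\to0$.
\end{rem}

\subsection{Exponential decay of relative entropy}\label{decay}

In view of Section \ref{exist}, the next result contains the main theorem (Theorem 3) of Ref.~\cite{FPTT}.

\begin{thm}\label{main}
Let $0<\delta\le1$, and let $f(t)$ be a no--flux solution of \eqref{FP} whose initial value $f_0$ has finite relative entropy. Then, for all $t\ge0$,
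\begin{equation}\label{expH}
H(f(t)|f_\infty)\le H(f_0|f_\infty)\,e^{-2\rho t},
\end{equation}
and
\begin{equation}\label{expL}
\|f(t)-f_\infty\|_{L^1(\R_+)}\le\sqrt{2H(f_0|f_\infty)}\;e^{-\rho t}.
\end{equation}
\end{thm}

\begin{proof}
To justify the usual computation of the entropy production, we replace the logarithm by a bounded function. For $0<\e<1$ and $r\ge0$, let
\[
\phi_\e(r)=\log\frac{r+\e}{1+\e r},\qquad \Phi_\e(r)=\int_1^r\phi_\e(u)\,du,\qquad H_\e(t)=\int_{\R_+}\Phi_\e(F(t))\,f_\infty\,dw .
\]
As $\e$ decreases to $0$, the derivative $\phi_\e'(r)=(1-\e^2)/[(r+\e)(1+\e r)]$ increases to $1/r$. Since $\phi_\e(1)=0$, it follows that $\Phi_\e\ge0$ increases to $\Phi$.

The function $\phi_\e$ is bounded and continuous. By the time regularity of $f$ in $L^1$, the mean value theorem and dominated convergence, $H_\e$ is continuous for $t\ge0$ and of class $C^1$ for $t>0$, with
\[
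\frac{dH_\e}{dt}=\int_{\R_+}\phi_\e(F)\,J'\,dw=-\int_{\R_+}w^{2+\delta}\,\phi_\e'(F)\,(F')^2f_\infty\,dw .
\]
The boundary terms $\phi_\e(F)J$ vanish by the no--flux condition. We integrate in time and let $\e\to0$. By \eqref{Phi} and monotone convergence,
\[
H(f(t)|f_\infty)+\int_0^tI_\delta(f(\tau)|f_\infty)\,d\tau=H(f_0|f_\infty).
\]
Therefore $H(t)=H(f(t)|f_\infty)$ is absolutely continuous, and Theorem \ref{LS} gives $dH/dt\le-2\rho H$ for almost every $t$. This proves \eqref{expH}. The bound \eqref{expL} follows from the Csisz\'ar--Kullback inequality $\|f-f_\infty\|_{L^1}^2\le2H(f|f_\infty)$ \cite{Csi,Kul}.
\end{proof}

\subsection{Exponential decay for general $L^1$-data}\label{general}

For rough data the solution is defined through Feller's semigroup \cite{Fel} (see Section 5 of Ref.~\cite{FPTT}). This is a semigroup $S(t)$ of contractions of $L^1(\R_+)$ such that $S(t)f_0$ is a no--flux solution whenever $f_0$ is a probability density in $\Sigma$. We use the latter property only for smooth densities that are proportional to $f_\infty$ outside a compact subset of $\R_+$.

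\begin{thm}\label{L1}
Let $0<\delta\le1$, and let $f_0$ be any probability density with $H(f_0|f_\infty)<+\infty$. Then $f(t)=S(t)f_0$ satisfies \eqref{expH} and \eqref{expL}.
\end{thm}

\begin{proof}
Let $F_0=f_0/f_\infty$. As $n\to\infty$, the truncations $\min(F_0,n)$ converge to $F_0$ in $L^1(f_\infty\,dw)$, and the integrals $\int\Phi(\min(F_0,n))f_\infty\,dw$ increase to $H(f_0|f_\infty)$. Each truncation is the almost everywhere limit of a uniformly bounded sequence of smooth positive functions equal to $1$ outside compact subsets of $\R_+$. By dominated convergence, a diagonal choice and a normalization of the mass, we find probability densities $f_0^k\in\Sigma$ of the kind described above, with
\[
\|f_0^k-f_0\|_{L^1(\R_+)}\to0,\qquad H(f_0^k|f_\infty)\to H(f_0|f_\infty).
\]
For fixed $t$, the contraction property shows that $S(t)f_0^k\to f(t)$ in $L^1$, hence almost everywhere along a subsequence. Each $S(t)f_0^k$ satisfies \eqref{expH} by Theorem \ref{main}, and Fatou's lemma applied to \eqref{Phi} gives \eqref{expH} for $f(t)$. As before, \eqref{expL} follows.
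\end{proof}

\begin{rem}
Theorem 4 of Ref.~\cite{FPTT} gives convergence in $L^1$ at the rate $\rho$ when $f_0\log_+f_0$ is integrable, $f_0/w$ is integrable near zero, and $w^pf_0$ is integrable at infinity for some $p\in(0,1]$. These conditions imply $H(f_0|f_\infty)<+\infty$, because
\[
\log\frac{f_0}{f_\infty}\le\log_+f_0+C\Big(1+\frac1w+w^p\Big).
\]
Hence Theorem \ref{L1} contains that result. It also gives the decay in relative entropy for these data, which was left open in the remark following it. This extension is in line with the general theory of symmetric diffusion semigroups (cf.\ Section 5.2 of Ref.~\cite{BGL}).
\end{rem}

\section{Conclusions}

The exponential relaxation of the non-Maxwellian model of Ref.~\cite{FPTT} rests on the pointwise inequality \eqref{point}. One integration by parts turns it into the logarithmic Sobolev inequality with weight, and another one gives the decay of entropy along the solution. The parameter $\delta$ enters through the elementary bound \eqref{taylor}, whose quadratic term yields the rate \eqref{rho} for all $0<\delta\le1$ and all $\mu,m>0$.

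\end{document}
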